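\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\kk}{\mathsf{k}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\rW}{\mathbf{W}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cHom}{\mathcal{H}\!\mathit{om}}
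\DeclareMathOperator{\cExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rw}{w}
\DeclareMathOperator{\hw}{hw}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hyperbolic equivalence via gluing and monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem that a generically non-degenerate
quadratic form over a projective space is determined up to hyperbolic equivalence
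by its self-dual cokernel sheaf and at most one class in the Witt group of the ground field.

Over any integral base, two forms with the same self-dual cokernel sheaf glue to a unimodular form,
and the first form is a hyperbolic reduction of the sum of the second and the glued one.
Over~$\P^n$, a unimodular form is in turn a hyperbolic reduction of the middle term
of a self-dual monad, and this term can be described by inspection.
\end{abstract}

\maketitle

\section{Introduction}

Let~$X$ be an integral scheme over a field~$\kk$ and let~$\cL$ be a line bundle on~$X$.
A \emph{quadratic form} with values in~$\cL^\vee$ is a vector bundle~$\cE$
with a self-dual morphism
\begin{equation*}
q \colon \cE \otimes \cL \to \cE^\vee;
\end{equation*}
it is the equation of a quadric bundle in~$\P_X(\cE)$.
The form is \emph{unimodular} if~$q$ is an isomorphism,
and \emph{generically non-degenerate} if~$q$ is injective.
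In the latter case~$q$ is a resolution of the \emph{cokernel sheaf}~$\cC(q) := \Coker(q)$.
The functor~$\cHom(-,\cL)$ takes this resolution to itself, which gives an isomorphism
\begin{equation}
\label{eq:qbar}
\bar{q} \colon \cC(q) \xrightarrow{\ \simeq\ } \cExt^1(\cC(q),\cL).
\end{equation}
We call an isomorphism~$\varphi \colon \cC(q_1) \to \cC(q_2)$ an \emph{isometry}
if it is compatible with~\eqref{eq:qbar},
that is, if~$\bar{q}_1 = \cExt^1(\varphi,\cL) \circ \bar{q}_2 \circ \varphi$.

In~\cite{K} Kuznetsov introduced \emph{hyperbolic equivalence},
the equivalence relation generated by the \emph{hyperbolic reductions}~$\cE \mapsto \cF^\perp/\cF$
along regular isotropic subbundles~$\cF \subset \cE$ (see~\S\ref{subsec:reduction}).
It preserves the cokernel sheaf up to isometry, and~\cite[Question~1.2]{K} asks about the converse.
Our starting point is that, over any base, this problem reduces to one about unimodular forms.

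\begin{proposition}
\label{prop:gluing}
Let~$(\cE_1,q_1)$ and~$(\cE_2,q_2)$ be generically non-degenerate forms over~$X$
with values in~$\cL^\vee$ whose cokernel sheaves are isometric.
Then there is a unimodular form~$(\cU,u)$ with values in~$\cL^\vee$ such that
\begin{enumerate}
\item
\label{item:complement}
$(\cE_1,q_1)$ is a subbundle of~$(\cU,u)$, and its orthogonal is~$(\cE_2,-q_2)$;
\item
\label{item:reduction}
$(\cE_1,q_1)$ is a hyperbolic reduction of the orthogonal sum~$(\cE_2,q_2) \oplus (\cU,u)$.
\end{enumerate}
\end{proposition}

The answer for a projective space involves two invariants.
If~$A$ is a vector space with a symmetric bilinear form,
we write~$[A] \in \rW(\kk)$ for the Witt class of the quotient of~$A$ by the kernel of the form.
Given a point~$x \in X(\kk)$ and a trivialization of the fiber~$\cL_x$, put
\begin{equation}
\label{eq:wx}
\rw_x(\cE,q) := [\cE_x] \in \rW(\kk).
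\end{equation}
Given an isomorphism~$\cL \otimes \omega_X \cong \cM^2$,
where~$X$ is smooth and proper of dimension~$n$ divisible by~$4$, put
\begin{equation}
\label{eq:hw}
\hw(\cE,q) := [H^{n/2}(X,\cE \otimes \cM)] \in \rW(\kk);
\end{equation}
here the symmetric form is obtained from the cup product, the form~$q$,
and the trace~$H^n(X,\omega_X) \to \kk$.
The auxiliary choices are made once, for all forms.
In~\cite{K} these classes are taken in the Witt group of non-unimodular forms of~\cite{BFF},
and the above variant is mentioned as an alternative.
Dividing by the kernel is additive and takes hyperbolic forms to hyperbolic forms,
so an equality in that group implies the equality in~$\rW(\kk)$ which we assume below.

Now let~$X = \P^n$ and~$\cL = \cO(-m)$.
By a \emph{standard form} we mean the zero form or one of the unimodular forms
\begin{align}
\label{eq:standard-o}
&(W,b) \otimes \cO(m/2), && \text{if $m$ is even},\\
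\label{eq:standard-omega}
&(W,b) \otimes \Omega^{n/2}((m+n+1)/2), && \text{if $m$ is odd and $n$ is even}.
\end{align}
The second factors are paired into~$\cO(m)$ by multiplication and by wedge product, respectively,
and~$b$ is a non-degenerate bilinear form on a vector space~$W$.
It is skew-symmetric in the case~\eqref{eq:standard-omega} with~$n/2$ odd, and symmetric otherwise.
These are the standard forms of~\cite{K} with~$W^0 = W$ and~$W^i = 0$ for~$i \ne 0$.
A standard form is \emph{anisotropic} if~$b(w,w) \ne 0$ for all~$w \ne 0$.

The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.3]{K}}]
\label{thm:main}
Let~$(\cE_1,q_1)$ and~$(\cE_2,q_2)$ be generically non-degenerate forms with values in~$\cO(m)$
on the projective space~$\P^n$ over a field~$\kk$ with~$\operatorname{char}(\kk) \ne 2$.
If their cokernel sheaves are isometric, there is an anisotropic standard form~$(\cS,s)$
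such that~$(\cE_1,q_1)$ and~$(\cE_2,q_2) \oplus (\cS,s)$ are hyperbolic equivalent.

Furthermore, $(\cE_1,q_1)$ and~$(\cE_2,q_2)$ are themselves hyperbolic equivalent
in each of the following cases:
\begin{enumerate}
\item
\label{item:even}
$m$ is even and~$\rw_x(\cE_1,q_1) = \rw_x(\cE_2,q_2)$ for some~$x \in \P^n(\kk)$;
\item
\label{item:odd-4}
$m$ is odd, $n \equiv 0 \bmod 4$, and~$\hw(\cE_1,q_1) = \hw(\cE_2,q_2)$;
\item
\label{item:odd-other}
$m$ is odd and~$n \not\equiv 0 \bmod 4$.
\end{enumerate}
\end{theorem}

The proof in~\cite{K}, the only one we are aware of, brings each of the two forms to a normal form.
It constructs hyperbolic extensions with a prescribed extension class,
uses them to kill half of the intermediate cohomology of~$\cE_i$ one class at a time,
adjusts a Lagrangian submodule in the cohomology of the cokernel when~$n$ is odd,
and proves a uniqueness theorem for the resulting resolutions.
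These results are of independent interest, but we need none of them and do not reprove them.

Instead, we compare the two forms directly.
In~\S\ref{sec:gluing} we prove Proposition~\ref{prop:gluing}:
the bundle~$\cU$ is the fiber product of the two resolutions over their common cokernel,
and the reduction is taken along a diagonal copy of~$\cE_2$.
In~\S\ref{sec:monads} we show that a unimodular form on~$\P^n$ is, up to twist,
a hyperbolic reduction of a form on a trivial bundle (if~$m$ is even)
or on a direct sum of bundles~$\Omega^j(j)$ (if~$m$ is odd).
In~\S\ref{sec:classification} we deduce the theorem.
Apart from textbook material, the only result we quote is Beilinson's theorem
that the bundles~$\Omega^j(j)$ form a full strong exceptional collection.

Let us end the Introduction with the origins of the tools, all of which are classical.
Gluing along an isometry of discriminant forms, and its use for stable classification,
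come from the theory of lattices~\cite{Wall}, \cite[\S1]{Nik};
see~\cite[\S4]{CS} for forms over rings.
Proposition~\ref{prop:gluing}\eqref{item:reduction} is the shape that stable classification takes
when exact sequences of bundles do not split.
Lemma~\ref{lemma:additivity} follows the usual proof of Novikov additivity of the signature.
Proposition~\ref{prop:complexes} is a part of the theorems
of Bernstein--Gelfand--Gelfand~\cite{BGG} and Beilinson~\cite{Bei}.
Lifting a form to a minimal monad and symmetrizing it goes back to Barth and Hulek~\cite{BH};
see~\cite[\S1]{Coa} for an account on~$\P^3$, including the triangular shape of the form on the middle term.
Finally, on the level of Witt classes, Proposition~\ref{prop:unimodular} is contained
in the computation of the Witt groups of~$\P^n$ by Arason~\cite{Ara} in the untwisted case
and by Walter~\cite{Wa}, via the derived category, in general.
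As this is essentially the case~$\cC(q_i) = 0$ of the theorem, we prove it rather than quote it.

\smallskip

{\bf Convention:}
The characteristic of~$\kk$ is always different from~$2$.
A subbundle is a subsheaf with locally free quotient, and forms are considered up to isomorphism.

\section{Quadratic forms and gluing}
\label{sec:gluing}

In this section~$X$ is any integral $\kk$-scheme. For a vector bundle~$\cE$ we write
\begin{equation*}
\cE^* := \cE^\vee \otimes \cL^\vee,
\end{equation*}
so that~$\cE^{**} = \cE$.
We view a form either as a morphism~$q \colon \cE \to \cE^*$ with~$q^* = q$,
or as a symmetric pairing~$q(-,-)$ on~$\cE$ with values in~$\cL^\vee$.

\subsection{Hyperbolic reduction}
\label{subsec:reduction}

We recall the definitions from~\cite[\S2]{K}.
For a subbundle~$\cF \subset \cE$ let~$\cF^\perp$ be the kernel of the morphism~$\cE \to \cF^*$ induced by~$q$.
The subbundle is {\sf regular} if this morphism is surjective, and {\sf isotropic} if~$\cF \subset \cF^\perp$.
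If both conditions hold, the bundle~$\cF^\perp/\cF$ with the form induced by~$q$
is the {\sf hyperbolic reduction} of~$(\cE,q)$ along~$\cF$.
Two forms are {\sf hyperbolic equivalent} if they are joined by a chain of hyperbolic reductions
and their inverses (hyperbolic extensions).

A regular isotropic subbundle of~$(\cE,q)$ stays regular isotropic in~$(\cE',q') \oplus (\cE,q)$,
so hyperbolic equivalence is preserved by adding an orthogonal summand.
If~$q$ is unimodular, all subbundles are regular and all hyperbolic reductions are unimodular,
as one sees on fibers.

\subsection{Gluing}
\label{subsec:gluing}

First we make the notion of isometry explicit.
Let~$K$ be the constant sheaf of rational functions on~$X$,
and let the subscript~$K$ denote tensoring with it.
If~$(\cE,q)$ is generically non-degenerate, $q$ identifies~$\cE_K$ with~$\cE^*_K$. Thus
\begin{equation*}
\cE \subset \cE^* \subset \cE_K,
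\end{equation*}
and~$q$ extends to a symmetric pairing on~$\cE^*$ with values in~$\cL^\vee_K$,
such that~$q(\xi,e) = \xi(e)$ for local sections~$\xi$ of~$\cE^*$ and~$e$ of~$\cE$.
On the sheaf~$\cC := \cE^*/\cE = \cC(q) \otimes \cL^\vee$ we obtain the pairing
\begin{equation}
\label{eq:linking}
\cC \otimes \cC \to \cL^\vee_K/\cL^\vee,
\qquad
\bar\xi \otimes \bar\eta \mapsto q(\xi,\eta) \bmod \cL^\vee.
\end{equation}

\begin{lemma}
\label{lemma:linking}
An isomorphism of cokernel sheaves is an isometry if and only if
its twist by~$\cL^\vee$ preserves the pairings~\eqref{eq:linking}.
\end{lemma}

\begin{proof}
Since~$q_K$ is invertible, $\cHom(\cC,\cL^\vee_K) = \cExt^1(\cC,\cL^\vee_K) = 0$.
Hence there is an isomorphism
\begin{equation*}
\cExt^1(\cC,\cL^\vee) \cong \cHom(\cC,\cL^\vee_K/\cL^\vee),
\end{equation*}
functorial in~$\cC$.
Up to a universal sign, it takes the class of a local morphism~$\xi \colon \cE \to \cL^\vee$
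to the map induced by its unique extension~$q(\xi,-) \colon \cE^* \to \cL^\vee_K$.
So it identifies the twist of~\eqref{eq:qbar} with the adjoint of~\eqref{eq:linking}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:gluing}}]
Use the isometry to identify~$\cE_1^*/\cE_1$ with~$\cE_2^*/\cE_2$, and set
\begin{align*}
\cU &:= \{ (\xi_1,\xi_2) \in \cE_1^* \oplus \cE_2^* \mid \bar\xi_1 = \bar\xi_2 \},\\
u((\xi_1,\xi_2),(\eta_1,\eta_2)) &:= q_1(\xi_1,\eta_1) - q_2(\xi_2,\eta_2).
\end{align*}
By Lemma~\ref{lemma:linking} the symmetric pairing~$u$ takes values in~$\cL^\vee$.
The inclusions~$i_1$, $i_2$ and the projections~$p_1$, $p_2$ form exact sequences
\begin{equation*}
0 \to \cE_1 \xrightarrow{\ i_1\ } \cU \xrightarrow{\ p_2\ } \cE_2^* \to 0,
\qquad
0 \to \cE_2 \xrightarrow{\ i_2\ } \cU \xrightarrow{\ p_1\ } \cE_1^* \to 0;
\end{equation*}
in particular, $\cU$ is a vector bundle.
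By the definition of~$u$, the first sequence and the dual of the second fit into a commutative diagram
\begin{equation*}
\xymatrix{
0 \ar[r] & \cE_1 \ar[r]^{i_1} \ar[d]_{\id} & \cU \ar[r]^{p_2} \ar[d]_{u} & \cE_2^* \ar[r] \ar[d]^{-\id} & 0
\\
0 \ar[r] & \cE_1 \ar[r]^{p_1^*} & \cU^* \ar[r]^{i_2^*} & \cE_2^* \ar[r] & 0,
}
\end{equation*}
so~$u$ is unimodular.
It restricts to~$q_1$ on~$\cE_1$ and to~$-q_2$ on~$\cE_1^\perp = \Ker(p_1) = \cE_2$.
This proves~\eqref{item:complement}.

Now consider the diagonal subbundle
\begin{equation*}
\cF := \{ (e,(0,e)) \mid e \in \cE_2 \} \subset \cE_2 \oplus \cU.
\end{equation*}
The pairing of~$(e',(\xi_1,\xi_2))$ with~$(e,(0,e))$ equals~$q_2(e' - \xi_2,e)$.
Thus the morphism~$\cE_2 \oplus \cU \to \cF^* = \cE_2^*$ is
\begin{equation*}
(e',(\xi_1,\xi_2)) \mapsto e' - \xi_2.
\end{equation*}
It vanishes on~$\cF$, and it is surjective because~$p_2$ is. So~$\cF$ is regular isotropic.
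On the kernel we have~$\xi_2 = e' \in \cE_2$, which forces~$\xi_1 \in \cE_1$.
Therefore~$\cF^\perp = \cF \oplus i_1(\cE_1)$, and the reduction along~$\cF$ is~$(\cE_1,q_1)$.
This proves~\eqref{item:reduction}.
\end{proof}

\subsection{Additivity of the invariants}
\label{subsec:additivity}

Let~$\nu$ denote either of the invariants~\eqref{eq:wx} and~\eqref{eq:hw}, whenever it is defined.
Clearly, $\nu$ is additive on orthogonal sums and~$\nu(\cE,-q) = -\nu(\cE,q)$.

\begin{lemma}
\label{lemma:additivity}
If~$\cA$ is a subbundle of a unimodular form~$(\cU,u)$, then
\begin{equation*}
\nu(\cU,u) = \nu(\cA,u\vert_{\cA}) + \nu(\cA^\perp,u\vert_{\cA^\perp}).
\end{equation*}
\end{lemma}

\begin{proof}
Put~$h(\cG) = \cG_x$ if~$\nu = \rw_x$, and~$h(\cG) = H^{n/2}(X,\cG \otimes \cM)$ if~$\nu = \hw$.
In both cases~$h(\cG^*) \cong h(\cG)^\vee$ functorially in the vector bundle~$\cG$
(in the second case by Serre duality).
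In particular, the form on~$h(\cU)$ is non-degenerate.

Let~$A, B \subset h(\cU)$ be the images of~$h(\cA)$ and~$h(\cA^\perp)$.
The forms on~$h(\cA)$ and~$h(\cA^\perp)$ are pulled back from these images,
so their classes are~$[A]$ and~$[B]$.
The exact sequence~$0 \to \cA^\perp \to \cU \to \cA^* \to 0$ gives an exact sequence
\begin{equation*}
h(\cA^\perp) \to h(\cU) \to h(\cA)^\vee,
\end{equation*}
which says that~$B = A^\perp$.
Hence~$R := A \cap B$ is the kernel of the form on~$A$ and of the form on~$B$, and~$R^\perp = A + B$.
As~$R$ is isotropic,
\begin{equation*}
[h(\cU)] = [R^\perp/R] = [A/R \oplus B/R] = [A] + [B].\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
\label{cor:invariance}
If~$(\cU_-,u_-)$ is a hyperbolic reduction of a unimodular form~$(\cU,u)$,
then~$\nu(\cU_-,u_-) = \nu(\cU,u)$.
\end{corollary}

\begin{proof}
Let~$\cU_- = \cF^\perp/\cF$.
The diagonal copy of~$\cF^\perp$ in the unimodular form~$(\cU,u) \oplus (\cU_-,-u_-)$
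is an isotropic subbundle of half the rank, so it is its own orthogonal.
Lemma~\ref{lemma:additivity} gives~$\nu(\cU,u) - \nu(\cU_-,u_-) = 0$.
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{thm:main} are also necessary for hyperbolic equivalence~\cite[\S2.3]{K}.
We will not use this, but it follows quickly from the above.
Let~$(\cE_-,q_-)$ be the reduction of a generically non-degenerate form~$(\cE,q)$ along~$\cF$.
Give~$\cH = \cE \oplus \cE^*$ the unimodular
form~$\left(\begin{smallmatrix} q & 1 \\ 1 & 0 \end{smallmatrix}\right)$.
The orthogonal of~$\cE$ in~$\cH$ is~$\cE' = \{(e,-q(e))\} \cong (\cE,-q)$, so~$\nu(\cH) = 0$.
Let~$\cU$ be the reduction of~$\cH$ along~$\cF$.
Since~$\cF$ is regular in~$\cE$, both~$\cE_-$ and~$\cE'$ are subbundles of~$\cU$,
and by a rank count each is the orthogonal of the other.
Hence~$\nu(\cE_-,q_-) - \nu(\cE,q) = \nu(\cU) = \nu(\cH) = 0$.
Moreover, $\cU/(\cE_- \oplus \cE')$ maps isomorphically onto both~$\cE_-^*/\cE_-$ and~$(\cE')^*/\cE'$,
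and the two pairings~\eqref{eq:linking} on it add up to zero because the form on~$\cU$ takes values in~$\cL^\vee$.
So~$\cC(q_-)$ and~$\cC(q)$ are isometric.
\end{remark}

\section{Self-dual monads on projective spaces}
\label{sec:monads}

In the rest of the paper~$X = \P^n = \P(V)$ and~$\cL = \cO(-m)$, so that~$\cE^* = \cE^\vee(m)$.
Twisting a form by~$\cO(t)$ replaces~$m$ with~$m + 2t$,
so in this section we only consider~$m \in \{0,-1\}$.
For each of these values we describe a class of complexes which is preserved by the duality,
and then lift unimodular forms to complexes in this class.

\subsection{Two classes of complexes}

Let~$\Db(\P^n)$ be the bounded derived category of coherent sheaves, and put
\begin{equation*}
\cG_j := \Omega^j(j), \qquad 0 \le j \le n.
\end{equation*}
Beilinson's theorem~\cite{Bei}, which holds over any field (see also~\cite{EFS}),
says that these bundles generate~$\Db(\P^n)$ as a triangulated category and that
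\begin{equation}
\label{eq:beilinson}
\begin{gathered}
\Ext^{s}(\cG_i,\cG_j) = 0 \quad\text{for $s > 0$},\\
\Hom(\cG_i,\cG_j) = 0 \quad\text{for $i < j$},
\qquad
\End(\cG_j) = \kk.
\end{gathered}
\end{equation}

\begin{definition}
We denote by~$\bK_0$ the class of bounded complexes~$\cP$ in which~$\cP^i$
is a finite direct sum of copies of~$\cO(i)$ for each~$i$.
We denote by~$\bK_{-1}$ the class of bounded complexes whose terms
are finite direct sums of bundles~$\cG_j$.
\end{definition}

Define the dual~$\cP^*$ of a complex by~$(\cP^*)^i = (\cP^{-i})^*$,
with the transposed differentials and no signs; then~$\cP^{**} = \cP$.
The class~$\bK_m$ is closed under this duality.
For~$m = 0$ this is clear, and for~$m = -1$
the wedge product~$\cG_j \otimes \cG_{n-j} \to \Omega^n(n) \cong \cO(-1)$ gives
\begin{equation}
\label{eq:g-dual}
\cG_j^* \cong \cG_{n-j}.
\end{equation}
By the Krull--Schmidt theorem, $\bK_m$ is also closed under taking direct summands.

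The next result is known~\cite{BGG,Bei}; we include a proof.

\begin{proposition}
\label{prop:complexes}
Let~$m \in \{0,-1\}$.
\begin{enumerate}
\item
\label{item:full}
Every morphism in~$\Db(\P^n)$ between complexes~$\cP,\cR \in \bK_m$ is induced by a morphism of complexes.
\item
\label{item:surjective}
Every object of~$\Db(\P^n)$ is isomorphic to a complex in~$\bK_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item:full}
Consider the spectral sequence
\begin{equation*}
\mathbf{E}_1^{r,s} = \bigoplus_i \Ext^s(\cP^i,\cR^{i+r}) \Rightarrow \Hom_{\Db(\P^n)}(\cP,\cR[r+s]).
\end{equation*}
For~$s > 0$ we have~$\mathbf{E}_1^{-s,s} = 0$:
if~$m = 0$ because~$H^s(\P^n,\cO(-s)) = 0$, and if~$m = -1$ by~\eqref{eq:beilinson}.
So the space~$\mathbf{E}_2^{0,0}$ of morphisms of complexes modulo homotopy
surjects onto~$\Hom_{\Db(\P^n)}(\cP,\cR)$.

\eqref{item:surjective}
Let~$\bT \subset \Db(\P^n)$ be the full subcategory of objects isomorphic to complexes in~$\bK_m$.
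The class~$\bK_{-1}$ is closed under shifts and mapping cones.
So for~$m = -1$ the subcategory~$\bT$ is triangulated by~\eqref{item:full},
and it contains the generators~$\cG_j$.

Let~$m = 0$.
The class~$\bK_0$ is closed under direct sums, tensor products, duals, and cokernels of morphisms of complexes
(whose components are constant matrices).
It contains the acyclic Koszul complex
\begin{equation*}
\cK = \{ \wedge^{n+1}V^\vee \otimes \cO(-n-1) \to \dots \to V^\vee \otimes \cO(-1) \to \cO \},
\end{equation*}
which has~$\cO$ as a subcomplex.
Therefore~$\bT$ contains~$\cK/\cO \cong \cO[1]$ and its dual~$\cO[-1]$, so it is closed under shifts.
The cone of a morphism~$\cP \to \cR$ of complexes in~$\bK_0$ is isomorphic in~$\Db(\P^n)$
to the cokernel of the monomorphism~$\cP \to \cR \oplus (\cP \otimes \cK)$, because~$\cP \otimes \cK$ is acyclic.
Thus~$\bT$ is again triangulated by~\eqref{item:full}.
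It contains~$\cO(i)[-i]$ for all~$i$, so~$\bT = \Db(\P^n)$ by Hilbert's syzygy theorem.
\end{proof}

\subsection{Existence of self-dual monads}

By a {\sf monad} for a vector bundle~$\cU$ we mean a bounded complex~$\cP$ of vector bundles,
of any length, whose only cohomology sheaf is~$\cU$ in degree~$0$.
Such a complex splits locally, since its terms and its cohomology are locally free.
So the boundaries and cycles
\begin{equation*}
\cB \subset \cZ \subset \cP^0
\end{equation*}
are subbundles with~$\cZ/\cB = \cU$, and~$\cP^*$ is a monad for~$\cU^*$
whose cycles and boundaries in degree~$0$ are the annihilators of~$\cB$ and~$\cZ$, respectively.

\begin{proposition}
\label{prop:monad}
Let~$m \in \{0,-1\}$.
Every unimodular form~$(\cU,u)$ with values in~$\cO(m)$ is a hyperbolic reduction
of a unimodular form on the term~$\cP^0$ of some complex~$\cP \in \bK_m$.
\end{proposition}

\begin{proof}
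By Proposition~\ref{prop:complexes}\eqref{item:surjective} the bundle~$\cU$ has a monad~$\cP \in \bK_m$.
Choose one with the smallest total rank~$\sum_i \rk(\cP^i)$.

Then every quasi-isomorphism~$f \colon \cP \to \cP$ is an automorphism.
Indeed, the algebra of endomorphisms of the complex~$\cP$ is finite-dimensional,
so Fitting's lemma gives~$\cP = \Ker(f^N) \oplus \Ima(f^N)$ for~$N \gg 0$, with~$f$ invertible on the second summand.
The first summand is acyclic, since the quasi-isomorphism~$f^N$ vanishes on it.
Hence the second is a monad for~$\cU$ in~$\bK_m$, and by minimality it is all of~$\cP$.

By Proposition~\ref{prop:complexes}\eqref{item:full}
there are morphisms of complexes~$\phi \colon \cP \to \cP^*$ and~$\psi \colon \cP^* \to \cP$
which induce~$u$ and~$u^{-1}$ on cohomology.
The dual~$\phi^* \colon \cP \to \cP^*$ induces~$u^* = u$,
so after replacing~$\phi$ with~$(\phi + \phi^*)/2$ we may assume that~$\phi^* = \phi$.
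By the previous paragraph~$\psi \circ \phi$ is an automorphism.
Thus~$\phi$ is a split monomorphism between complexes of the same total rank, hence an isomorphism.

In particular, $\phi^0$ is a unimodular form on~$\cP^0$.
It maps~$\cZ$ onto the cycles of~$\cP^*$, that is, onto the annihilator of~$\cB$.
This means that~$\cB^\perp = \cZ$.
So~$\cB$ is regular isotropic, and the reduction along it is~$\cZ/\cB = \cU$
with the form induced by~$\phi$, which is~$u$.
\end{proof}

\section{Classification on projective spaces}
\label{sec:classification}

In~\S\ref{subsec:unimodular} we reduce the forms provided by Proposition~\ref{prop:monad} to standard ones,
and in~\S\ref{subsec:proof} we combine this with gluing.

\subsection{Unimodular forms}
\label{subsec:unimodular}

Here~$m$ is again an arbitrary integer.

\begin{proposition}
\label{prop:unimodular}
Every unimodular form on~$\P^n$ with values in~$\cO(m)$ is hyperbolic equivalent,
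through a chain of unimodular forms, to an anisotropic standard form.
\end{proposition}

\begin{proof}
It is enough to reach any standard form~$(W,b) \otimes \cG$.
Indeed, if~$I \subset W$ is a maximal isotropic subspace,
the reduction along~$I \otimes \cG$ is the anisotropic standard form on~$(I^\perp/I) \otimes \cG$.
Twisting preserves reductions and standard forms, so we may assume that~$m \in \{0,-1\}$.
By Proposition~\ref{prop:monad} we may then assume that the underlying bundle is~$\cP^0$ for some~$\cP \in \bK_m$.

If~$m = 0$, then~$\cP^0 = W \otimes \cO$.
The form is constant, hence standard of type~\eqref{eq:standard-o}.

If~$m = -1$, then~$\cP^0 = \bigoplus_{j=0}^n W_j \otimes \cG_j$ for some vector spaces~$W_j$. Put
\begin{equation*}
\cF := \bigoplus_{j < n/2} W_j \otimes \cG_j,
\qquad
\cF' := \bigoplus_{j \le n/2} W_j \otimes \cG_j.
\end{equation*}
By~\eqref{eq:beilinson} and~\eqref{eq:g-dual} we have~$\Hom(\cG_i,\cG_j^*) = 0$ for~$i + j < n$,
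so~$\cF \subset \cF' \subset \cF^\perp$.
Since~$\cP^0 \cong (\cP^0)^*$, the Krull--Schmidt theorem gives~$\dim(W_j) = \dim(W_{n-j})$.
Therefore~$\rk(\cF) + \rk(\cF') = \rk(\cP^0)$, and so~$\cF' = \cF^\perp$.
The reduction along~$\cF$ is thus zero if~$n$ is odd,
and a unimodular form on~$W_{n/2} \otimes \cG_{n/2}$ if~$n$ is even.
The latter is standard of type~\eqref{eq:standard-omega},
because the one-dimensional space~$\Hom(\cG_{n/2},\cG_{n/2}^*)$ is spanned by the wedge product.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

Let~$(\cU,u)$ be the unimodular form given by Proposition~\ref{prop:gluing},
and let~$(\cS,s)$ be the anisotropic standard form obtained from it by Proposition~\ref{prop:unimodular}.
Writing~$\sim$ for hyperbolic equivalence, we have
\begin{equation*}
(\cE_1,q_1) \sim (\cE_2,q_2) \oplus (\cU,u) \sim (\cE_2,q_2) \oplus (\cS,s).
\end{equation*}
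This is the first assertion. For the second we show that~$\cS = 0$.

In case~\eqref{item:odd-other} there is no non-zero anisotropic standard form:
for odd~$n$ by definition, and for~$n \equiv 2 \bmod 4$ because~$b$ is skew-symmetric.

In cases~\eqref{item:even} and~\eqref{item:odd-4} take~$\nu = \rw_x$ and~$\nu = \hw$, respectively.
Corollary~\ref{cor:invariance}, followed by Lemma~\ref{lemma:additivity}
and Proposition~\ref{prop:gluing}\eqref{item:complement}, gives
\begin{equation*}
\nu(\cS,s) = \nu(\cU,u) = \nu(\cE_1,q_1) - \nu(\cE_2,q_2) = 0.
\end{equation*}
On the other hand, $\nu(\cS,s)$ is the class of the space
\begin{equation*}
W \otimes \cO(m/2)_x
\qquad\text{or}\qquad
W \otimes H^{n/2}(\P^n,\Omega^{n/2}),
\end{equation*}
respectively (in the second case~$\cM = \cO(-(m+n+1)/2)$).
In both cases the second factor is one-dimensional and its form is non-degenerate,
so this space is isomorphic to~$(W,cb)$ for some~$c \in \kk^\times$.
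An anisotropic space with trivial Witt class is zero. Hence~$W = 0$ and~$\cS = 0$.
\qed

\end{document}
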